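# The Goldberg–Seymour bound for quasi-line and claw-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Goldberg–Seymour theorem determines the chromatic index of a multigraph to within one. We prove that its bound holds in every quasi-line graph: $\chi(G)\le\max\{\omega(G)+1,\lceil\chi_f(G)\rceil\}$. This removes the error term of order $\sqrt{\chi_f}$ in a theorem of King and Reed. We also show that $\chi(G)\le\chi_f(G)+C$, for an absolute constant $C$, whenever $G$ is claw-free, has no clique cutset and has independence number at least four. The number four cannot be lowered.

## 1. Introduction

Graphs are finite and simple. Multigraphs may have parallel edges but no loops. We write $\chi$, $\chi_f$, $\omega$ and $\alpha$ for the chromatic, fractional chromatic, clique and independence numbers, and $\chi'$ for the chromatic index.

The classical upper bounds on $\chi'$, due to Shannon, Vizing and Gupta, involve the maximum degree $\Delta$ and the multiplicity. Steffen [14] refined them using the girth. The Goldberg–Seymour theorem explains when such bounds can be tight. For a multigraph $H$, let $e_H(U)$ be the number of edges inside $U\subseteq V(H)$, and put
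$$\Gamma(H)=\max\left\{\left\lceil \frac{2e_H(U)}{|U|-1}\right\rceil : |U|\ge 3 \text{ odd}\right\}.$$

**Theorem 1.1** (Chen, Jing and Zang [3]; see also [2]). *Every multigraph $H$ satisfies $\chi'(H)\le\max\{\Delta(H)+1,\Gamma(H)\}$.*

Chen, Fiujlaali, Johnsen-Yu and McDonald [1] recently applied Theorem 1.1 to critical multigraphs of girth at least five with $\chi'\ge\Delta+2$. They showed that only ring graphs among these attain Steffen's bound. What makes such classifications possible is that, above $\Delta+1$, the coloring problem has the same answer as its fractional relaxation. We ask how far beyond edge coloring this remains true.

By Theorem 1.1, the line graph of a multigraph satisfies
$$\chi\le\max\{\omega+1,\lceil\chi_f\rceil\}.\tag{1}$$
There are two standard generalizations of line graphs. A graph is *quasi-line* if the neighborhood of each vertex is a union of two cliques. It is *claw-free* if it has no induced $K_{1,3}$. Line graphs are quasi-line, and quasi-line graphs are claw-free.

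**Question 1.1.** Does (1) hold for all quasi-line graphs? For which claw-free graphs is $\chi-\chi_f$ bounded?

Chudnovsky and Ovetsky [4] extended Shannon's bound to quasi-line graphs, proving $\chi\le 3\omega/2$. King and Reed [10] extended Kahn's asymptotic form of Theorem 1.1 [9], proving $\chi\le\chi_f+3\sqrt{\chi_f}$ for quasi-line graphs. Niessen and Kind [12] proved $\chi=\lceil\chi_f\rceil$ for circular interval graphs, a class that includes the line graphs of ring graphs. Our main result answers the first part of Question 1.1.

**Theorem 1.2.** *Every quasi-line graph $G$ satisfies $\chi(G)\le\max\{\omega(G)+1,\lceil\chi_f(G)\rceil\}$.*

In particular, $\chi(G)\in\{\lceil\chi_f(G)\rceil,\lceil\chi_f(G)\rceil+1\}$. The fractional chromatic number of a claw-free graph is computable in polynomial time (see [7, 13]). So the chromatic number of a quasi-line graph can be computed to within one in polynomial time. By Holyer's theorem [8], this is best possible unless $\mathrm{P}=\mathrm{NP}$.

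For the second part we prove the following.

**Theorem 1.3.** *There is an absolute constant $C$ such that $\chi(G)\le\chi_f(G)+C$ for every claw-free graph $G$ with $\alpha(G)\ge4$ and no clique cutset.*

A vertex-critical graph has no clique cutset. Hence a large gap in a claw-free graph always comes from a subgraph with small independence number.

**Corollary 1.4.** *If $G$ is claw-free and $\chi(G)>\chi_f(G)+C$, then $G$ has an induced subgraph $G'$ with $\alpha(G')\le3$ and $\chi(G')=\chi(G)$.*

Theorem 1.3 fails for $\alpha=3$. Take $m\ge2$ disjoint 5-cycles and color them properly with $1,2,3$. Add a triangle $t_1t_2t_3$, and join $t_i$ to all vertices of color $i$. Let $G$ be the complement of this graph.

The only stable triple of $G$ is $\{t_1,t_2,t_3\}$, and every other vertex is nonadjacent to some $t_i$. So $G$ is claw-free with $\alpha(G)=3$. Deleting a clique leaves the remaining cycle vertices connected, and each $t_i$ retains a neighbor among them, so $G$ has no clique cutset. Finally, $\chi(G)\ge3m$, while $\chi_f(G)\le5m/2+1$.

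We do not obtain the exact bound (1) for the graphs in Theorem 1.3, and we make no attempt to optimize $C$. For graphs with clique cutsets we obtain only Corollary 1.4.

The proofs use the structure theorems of Chudnovsky and Seymour [5, 6]. We follow the strategy of King and Reed [10]: each strip of the structure is replaced by a small multigraph that records how many colors the two ends of the strip share. In a fractional coloring this number need not be an integer, and rounding it beforehand costs extra colors. We instead use a multigraph that permits both neighboring integers, and show that the strip can realize either one.

Section 2 contains the definitions and the reduction to edge coloring. Theorem 1.2 is proved in Section 3, and Theorem 1.3 in Section 4.

Throughout, colorings are proper and $k$ is an integer. A *fractional $k$-coloring* assigns nonnegative weights of total $k$ to the stable sets, the empty set included, so that each vertex lies in sets of total weight exactly $1$. One exists if and only if $\chi_f\le k$. The constants in $O(\cdot)$ are absolute.

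## 2. Preliminaries

A *template* is a graph $T$ together with a matching, whose edges are called *fuzzy*. A *thickening* of $T$ replaces each vertex $t$ by a possibly empty clique $V_t$. The sets $V_t$ and $V_{t'}$ are complete to each other if $tt'$ is a non-fuzzy edge, and anticomplete if $tt'$ is not an edge. If $tt'$ is fuzzy, the adjacency between them is arbitrary.

A template is *linear* if its vertices are ordered so that, whenever $t<t'<t''$ and $tt''$ is an edge, both $tt'$ and $t't''$ are non-fuzzy edges.

A template is *circular* if its vertices are points on a circle carrying a family of closed arcs with distinct ends, and two vertices are adjacent exactly when they lie in a common arc. Each fuzzy edge must join the two ends of an arc and lie in no other arc. A circular template without fuzzy edges is a *circular interval graph*.

A *strip* $(S,X,Y)$ is a graph $S$ with two cliques $X$ and $Y$, which may be empty and may intersect. We need four kinds. In the first three, $S$ is a thickening of a template $T$, and $X$ and $Y$ are unions of sets $V_t$.

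- *Interval strips.* The template is linear. The clique $X$ corresponds to an initial segment of the order, and $Y$ to a final segment.
- *Small strips.* The template has at most $13$ vertices.
- *Pseudo-line strips.* The template is the line graph of a graph $J$ in which three vertices $x,y,z$ meet every edge. The cliques $X$ and $Y$ correspond to the edges at $x$ and at $y$. A fuzzy edge of $T$ either joins $xz$ to $zy$, or joins two edges that meet at a vertex of degree two outside $\{x,y,z\}$.
- *Antihat strips.* The set $V(S)$ is partitioned into cliques $X,Y,Z$, and these are partitioned into possibly empty sets $X_j,Y_j,Z_j$. For $j\ne l$, the set $X_j$ is anticomplete to $Y_l$, and $Z_j$ is complete to $X_l\cup Y_l$. If $Z_j\neq\emptyset$, then $X_j$ is complete to $Y_j$.

Take vertex-disjoint strips $(S_i,X_i,Y_i)$, and assign to each two distinct *hubs* $u_i,v_i$. Different strips may share hubs. For a hub $h$, let $K_h$ be the union of the sets $X_i$ with $u_i=h$ and the sets $Y_i$ with $v_i=h$. The *composition* of the strips is obtained from their union by making every $K_h$ a clique. Line graphs are the compositions in which each $X_i=Y_i=V(S_i)$ is a single vertex.

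**Theorem 2.1** (Chudnovsky and Seymour [5, 6]).

1. *A connected quasi-line graph is a thickening of a circular template or a composition of interval strips.*
2. *A connected claw-free graph with $\alpha\ge4$ and no clique cutset is a thickening of a circular template or a composition of interval, small, pseudo-line and antihat strips.*

Part (1) is the main theorem of [6]. Part (2) is a weakening of [5, 7.2], stated for graphs rather than trigraphs. The three-cliqued, icosahedral and antiprismatic outcomes of that theorem have $\alpha\le3$. Its two-ended strips are single vertices or thickenings of members of $\mathcal Z_1,\dots,\mathcal Z_5$. In our terms these are interval ($\mathcal Z_1$), antihat ($\mathcal Z_2$), pseudo-line ($\mathcal Z_3$) or small ($\mathcal Z_4,\mathcal Z_5$). In the absence of a clique cutset, a one-ended strip consists of its end clique alone, and so is an interval strip with $Y=\emptyset$.

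Fuzzy edges are removed by the following standard reduction (see [4, 11]).

**Lemma 2.2.** *Let $S$ be a thickening, let $tt'$ be fuzzy, and let $\Omega$ be a maximum clique of $S[V_t\cup V_{t'}]$. Obtain $S'$ by deleting the edges between $V_t$ and $V_{t'}$ that do not lie inside $\Omega$. Every coloring of $S'$ can be turned into a coloring of $S$ by permuting the colors within $V_t$ and within $V_{t'}$.*

*Proof.* Put $\nu=|V_t|+|V_{t'}|-|\Omega|$. Since $\Omega$ is a clique of $S'$, at most $\nu$ colors appear on both $V_t$ and $V_{t'}$. By König's theorem, $S$ has $\nu$ disjoint nonadjacent pairs between these sets. Move the common colors onto such pairs. Every other vertex is complete or anticomplete to each of $V_t$ and $V_{t'}$, so no conflict arises. ∎

Applying Lemma 2.2 to every fuzzy edge gives the *reduced graph*. Each $V_t$ is split into at most two sets of twins.

For a linear or circular template, place $V_t\cap\Omega$ and $V_{t'}\cap\Omega$ on the inner sides of the interval or arc from $t$ to $t'$. In the linear case, the reduced graph is then an interval graph whose maximal cliques consist of consecutive vertices. In the circular case it is a circular interval graph. Reduction preserves $\chi$ and does not increase $\chi_f$, so the theorem of Niessen and Kind [12] gives the following.

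**Lemma 2.3.** *Every thickening of a circular template satisfies $\chi=\lceil\chi_f\rceil$.*

The *overlap* of a coloring of a strip $(S,X,Y)$ is the number of colors appearing on both $X$ and $Y$. The overlap of a fractional coloring is the total weight of the stable sets meeting both. The overlap $\rho$ of a fractional $k$-coloring satisfies
$$|X\cap Y|\le\rho\le\min\{|X|,|Y|\},\qquad |X|+|Y|-\rho\le k.\tag{2}$$
The permutations in Lemma 2.2 do not change the overlap. Also, a fractional coloring of $S$ is a fractional coloring of $S'$ with the same overlap. So when we round a fractional coloring of a strip, we may reduce the strip first.

We now pass to edge coloring. Let $G$ be a composition of strips. For each $i$, choose integers $p_i,q_i$ with
$$0\le p_i\le q_i\le\min\{p_i+1,|X_i|,|Y_i|\}.$$
The multigraph $H(p,q)$ has as vertices the hubs and two new vertices $c_i,c_i'$ for each strip. Strip $i$ contributes the following edges.

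| Ends | Number of edges |
|---|---|
| $u_iv_i$ | $p_i$ |
| $u_ic_i$ | $\lvert X_i\rvert-q_i$ |
| $c_iv_i$ | $\lvert Y_i\rvert-p_i$ |
| $u_ic_i'$ | $q_i-p_i$ |

Thus strip $i$ contributes $|X_i|$ edges at $u_i$ and $|Y_i|$ edges at $v_i$, and the degrees are
$$d(h)=|K_h|,\qquad d(c_i)=|X_i|+|Y_i|-p_i-q_i,\qquad d(c_i')\le1.\tag{3}$$

**Lemma 2.4.** *Let $H=H(p,q)$.*

1. *Suppose that $\chi'(H)\le m$, and that each strip $i$ has an $m$-coloring of overlap $p_i$ and an $m$-coloring of overlap $q_i$. Then $\chi(G)\le m$.*
2. *Suppose that $G$ has a fractional $k$-coloring whose overlap $\rho_i$ on each strip satisfies $p_i\le\rho_i\le q_i$. Then $\Gamma(H)\le k$.*

*Proof.* (1) Take an $m$-edge-coloring of $H$. Let $P_i$ and $Q_i$ be the sets of colors on the edges of strip $i$ at $u_i$ and at $v_i$. The $p_i$ colors on $u_iv_i$ lie in both sets. The edges at $c_i$ have distinct colors, so the only other color that can lie in both is that of the edge $u_ic_i'$, if there is one. Hence $|P_i\cap Q_i|\in\{p_i,q_i\}$.

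Take a coloring of $S_i$ with this overlap, and rename its colors so that $X_i$ receives $P_i$ and $Y_i$ receives $Q_i$. The edges at each hub $h$ have distinct colors, and therefore so do the vertices of $K_h$. This gives an $m$-coloring of $G$.

(2) To each stable set $I$ we associate a random set of edges of $H$, choosing separately for each strip. We drop the index $i$.

- The sets meeting both $X$ and $Y$ have total weight $\rho$. A portion $p$ of this weight takes one edge $uv$. The remaining $\rho-p$ takes the edge $uc'$ and one edge $cv$.
- The sets meeting only $X$ have total weight $|X|-\rho$. A portion $q-\rho$ takes the edge $uc'$. The remaining $|X|-q$ takes one edge $uc$.
- The sets meeting only $Y$ have total weight $|Y|-\rho$. They take one edge $cv$.

Since $I$ has at most one vertex in each $K_h$, the chosen edges form a matching. The total weights placed on $uv$, $uc$, $cv$ and $uc'$ are $p$, $|X|-q$, $|Y|-p$ and $q-p$, which are exactly the multiplicities. A matching has at most $(|U|-1)/2$ edges inside an odd set $U$, so $e_H(U)\le k(|U|-1)/2$. ∎

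## 3. The proof of Theorem 1.2

We first show that the overlap of an interval strip can be rounded in either direction without extra colors.

**Claim 3.1.** *If an interval strip has a fractional $k$-coloring of overlap $\rho$, then it has a $k$-coloring of overlap $\lfloor\rho\rfloor$ and a $k$-coloring of overlap $\lceil\rho\rceil$.*

*Proof.* We may assume that the strip $(S,X,Y)$ is reduced. Then $S$ is perfect, and $Y$ and every maximal clique consist of consecutive vertices. Consider the polytope of vectors $a\in[0,1]^{V(S)}$ satisfying
$$a_v=1\quad(v\in X),\qquad \lfloor\rho\rfloor\le a(Y)\le\lceil\rho\rceil,$$
$$a(Q)\le|X|\quad\text{and}\quad |Q|-a(Q)\le k-|X|\qquad\text{for each maximal clique }Q.$$
The constraint matrix has consecutive ones in each row, so it is totally unimodular and the polytope is integral.

Let $a_v$ be the weight of the stable sets that contain $v$ and meet $X$. The sets meeting $X$ have total weight $|X|$, and the others have total weight $k-|X|$. So this vector lies in the polytope, and it has $a(Y)=\rho$. Write it as a convex combination of $0$–$1$ points of the polytope. Both $\lfloor\rho\rfloor$ and $\lceil\rho\rceil$ must occur as values of $a(Y)$ at these points.

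Let $A$ be the support of such a point. Then $X\subseteq A$, $\omega(S[A])\le|X|$ and $\omega(S-A)\le k-|X|$. Color $S[A]$ with $|X|$ colors and $S-A$ with the other $k-|X|$ colors. The clique $X$ uses every color of the first group, so the overlap is $|A\cap Y|$. ∎

The next statement is slightly stronger than we need. When all strips are single vertices, it is Theorem 1.1.

**Claim 3.2.** *Let $G$ be a composition of interval strips with $\chi_f(G)\le k$. Suppose that every $K_h$, and every clique of a strip, has at most $k-1$ vertices. Then $\chi(G)\le k$.*

*Proof.* Fix a fractional $k$-coloring of $G$. For each strip $(S,X,Y)$, with overlap $\rho$, we choose $p$ and $q$ so that

- (a) $p\le\rho\le q\le p+1$;
- (b) the strip has $k$-colorings of overlaps $p$ and $q$;
- (c) $|X|+|Y|-p-q\le k-1$.

Note that (b) implies $0\le p$ and $q\le\min\{|X|,|Y|\}$.

If $\rho$ is not an integer, take $p=\lfloor\rho\rfloor$ and $q=p+1$. Claim 3.1 gives (b). Applying (2) to the coloring of overlap $p$ gives $|X|+|Y|-p\le k$, and (c) follows.

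If $\rho$ is an integer and $|X|+|Y|-2\rho\le k-1$, take $p=q=\rho$. Again Claim 3.1 gives (b).

In the remaining case, (2) forces $\rho=0$ and $|X|+|Y|=k$. Take $p=0$ and $q=1$, so that (a) and (c) hold. The reduced graph of $S$ is perfect with clique number at most $k-1$, so $S$ has a $(k-1)$-coloring. Its overlap is at least $|X|+|Y|-(k-1)=1$. Some convex combination of this coloring and the given fractional one is therefore a fractional $k$-coloring of overlap exactly $1$. Now Claim 3.1 gives (b).

Let $H=H(p,q)$. By (a) and Lemma 2.4(2), we have $\Gamma(H)\le k$. By (c) and (3), we have $\Delta(H)\le k-1$. Theorem 1.1 gives $\chi'(H)\le k$, and then (b) and Lemma 2.4(1) give $\chi(G)\le k$. ∎

To prove Theorem 1.2, we may assume that $G$ is connected. Put $k=\max\{\omega(G)+1,\lceil\chi_f(G)\rceil\}$. By Theorem 2.1(1), either Lemma 2.3 or Claim 3.2 applies, and $\chi(G)\le k$. ∎

## 4. The proof of Theorem 1.3

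For the other three kinds of strip we round with a bounded error.

**Claim 4.1.** *If an interval, small, antihat or pseudo-line strip has a fractional $k$-coloring of overlap $\rho$, then it has a coloring with $k+O(1)$ colors and overlap $\rho+O(1)$.*

Interval strips are covered by Claim 3.1. We treat the other kinds in turn.

### 4.1. Small strips

After reduction, $V(S)$ is partitioned into at most $26$ cliques of twins, and $X$ and $Y$ are unions of these classes. The *pattern* of a stable set is the set of classes that it meets. Let $w_\tau$ be the total weight of the stable sets with pattern $\tau$. For each class, the values $w_\tau$ of the patterns containing it sum to its size.

We can therefore choose $\lfloor w_\tau\rfloor$ stable sets of each pattern $\tau$, all pairwise disjoint. There are boundedly many patterns, so $O(1)$ vertices remain. Give each of them a new color. This coloring uses $k+O(1)$ colors and has overlap $\rho+O(1)$.

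### 4.2. Antihat strips

A stable triple would have one vertex in each of $X$, $Y$ and $Z$. If it met $Z_j$, its other two vertices would lie in $X_j$ and $Y_j$, and would be adjacent. Hence $\alpha(S)\le2$, and the weights on stable pairs form a fractional matching in the complement $\overline S$.

For $U\subseteq X\cup Y$, let $\xi(U)$ be the weight of the stable pairs joining $U$ to $Z$. The pairs joining $X$ to $Y$ have weight $\rho$. Counting the weight of the nonempty stable sets gives
$$|S|-\xi(X)-\xi(Y)-\rho\le k.\tag{4}$$

Consider the edges of $\overline S$ between $Z$ and $X\cup Y$. On these edges, the constraints at the vertices of $Z$ form a laminar family. So do the constraints given by the vertices of $X\cup Y$ and the sets $X_j,Y_j,X,Y$. The incidence matrix of two laminar families is totally unimodular [13]. Hence there is a matching $M_1$ of these edges that covers $\lfloor\xi(U)\rfloor$ or $\lceil\xi(U)\rceil$ vertices of each $U\in\{X,Y\}\cup\{X_j,Y_j\}_j$. Let $X'$ and $Y'$ be the sets of vertices of $X$ and $Y$ that $M_1$ misses.

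We show that every vertex cover $K$ of the edges of $\overline S$ between $X'$ and $Y'$ has $|K|\ge\rho-4$. If $K\supseteq X'$, then $|K|\ge|X|-\xi(X)-1\ge\rho-1$. The same holds if $K\supseteq Y'$.

Otherwise $X'\setminus K$ and $Y'\setminus K$ are nonempty and complete to each other in $S$, so they lie in $X_j$ and $Y_j$ for a single $j$. Then $K$ contains $(X'\setminus X_j)\cup(Y'\setminus Y_j)$, a set of size at least
$$|X\setminus X_j|-\xi(X\setminus X_j)+|Y\setminus Y_j|-\xi(Y\setminus Y_j)-4.$$
Apart from the term $-4$, this is at least the weight of the stable $X$–$Y$ pairs not contained in $X_j\cup Y_j$.

Stable pairs inside $X_j\cup Y_j$ exist only if $Z_j=\emptyset$. In that case $M_1$ misses all of $X_j\cup Y_j$. So $K\cap(X_j\cup Y_j)$ covers these pairs, and its size is at least their weight. Adding the two estimates gives $|K|\ge\rho-4$.

By König's theorem, $\overline S$ has a matching $M_2$ between $X'$ and $Y'$ of size $\max\{0,\lceil\rho\rceil-4\}$. Give each pair of $M_1\cup M_2$, and each remaining vertex, its own color. The overlap is $|M_2|=\rho+O(1)$. By (4), the number of colors is
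$$|S|-|M_1|-|M_2|\le k+6.$$

### 4.3. Pseudo-line strips

We first treat a genuine line graph. Let $J$ be a multigraph with distinct vertices $x$ and $y$, and let $X$ and $Y$ be the sets of edges at $x$ and at $y$. Suppose that its line graph has a fractional $k$-coloring of overlap $\rho$. We show that it has a $(k+2)$-coloring whose overlap is within $3$ of $\rho$.

Put $r=\lceil\rho\rceil$. Add to $J$ a new vertex $w$, together with

- $|Y|-r$ edges $xw$,
- $|X|-r$ edges $yw$, and
- $k-|X|-|Y|+r$ new edges $xy$.

These numbers are nonnegative by (2).

The matchings of the fractional coloring that cover $y$ but not $x$ have weight $|Y|-\rho$, and they can absorb the edges $xw$. Similarly, those covering $x$ but not $y$ can absorb the edges $yw$. Those covering neither can absorb the new edges $xy$, apart from a weight less than $1$. So the enlarged multigraph has fractional chromatic index at most $k+1$. In particular $\Delta,\Gamma\le k+1$, and by Theorem 1.1 it has a $(k+2)$-edge-coloring.

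Let $P$ and $Q$ be the sets of colors on $X$ and on $Y$. The new edges $xy$ avoid $P\cup Q$, which gives $|P\cap Q|\ge r-2$. All $k-r$ new edges are pairwise adjacent and avoid $P\cap Q$, which gives $|P\cap Q|\le r+2$. This is the required coloring.

Now let $(S,X,Y)$ be a pseudo-line strip. Apply Lemma 2.2 to each fuzzy edge arising from a vertex of degree two outside $\{x,y,z\}$. In effect, this gives a new pendant end to each edge at that vertex that lies outside $\Omega$. So we may assume that there is a multigraph $J$, all of whose edges meet $\{x,y,z\}$, with the following property. The graph $S$ is obtained from the line graph of $J$ by deleting some adjacencies between the set $A$ of edges $xz$ and the set $B$ of edges $zy$.

A stable set meeting both $A$ and $B$ has no third vertex, and every other stable set is a matching of $J$. Let $\sigma$ be the weight of the sets of the first kind, and put $m=\lfloor\sigma\rfloor$. These sets form a fractional matching in a bipartite graph, so there are $m$ disjoint stable pairs between $A$ and $B$. Give each pair its own color. This contributes $m$ to the overlap. Delete the corresponding $2m$ edges from $J$, and call the result $J'$.

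The other stable sets have total weight $k-\sigma$ and overlap $\rho-\sigma$. They place weight $|A|-\sigma$ on $A$ and $|B|-\sigma$ on $B$. Redistribute these weights among the parallel edges that remain in $J'$. Then add single edges $xz$ with total weight $\sigma-m$, and single edges $zy$ with total weight $\sigma-m$.

After padding with the empty set, we have a fractional $(k-m+1)$-coloring of the line graph of $J'$ with overlap $\rho-\sigma$. Rounding it as above gives a coloring of $S$ with at most $k+3$ colors and overlap $\rho+O(1)$. This proves Claim 4.1. ∎

### 4.4. Combining the strips

Let $G$ satisfy the hypotheses of Theorem 1.3, and put $k=\lceil\chi_f(G)\rceil$. We may assume that $G$ is connected, since otherwise the empty set is a clique cutset. By Theorem 2.1(2) and Lemma 2.3, we may also assume that $G$ is a composition of strips of the four kinds. Fix a fractional $k$-coloring of $G$, with overlaps $\rho_i$.

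By Claim 4.1, strip $i$ has a coloring with $k+O(1)$ colors and overlap $r_i=\rho_i+O(1)$. We may assume that $r_i\le\rho_i$. Indeed, if $r_i>\rho_i$, then $r_i>|X_i\cap Y_i|$ by (2). So some vertex of $Y_i\setminus X_i$ has a color that appears on $X_i$, and giving it a new color lowers the overlap by one. This is needed only $O(1)$ times in each strip.

Let
$$H=H(\lfloor\rho\rfloor,\lceil\rho\rceil)\qquad\text{and}\qquad H'=H(r,r).$$
By Lemma 2.4(2), we have $\Gamma(H)\le k$.

Since $r_i\le\lfloor\rho_i\rfloor$, the only pairs of vertices with more edges in $H'$ than in $H$ are the pairs $u_ic_i$ and $c_iv_i$. Each of these gains $O(1)$ edges. Charging the extra edges to $c_i$, we obtain
$$e_{H'}(U)\le e_H(U)+O(|U|)$$
for every vertex set $U$. Hence $\Gamma(H')\le k+O(1)$.

By (3), each hub has degree at most $\omega(G)\le k$ in $H'$. By (2) and (3), each $c_i$ has degree $|X_i|+|Y_i|-2r_i\le k+O(1)$. Theorem 1.1 therefore gives $\chi'(H')\le k+O(1)$, and Lemma 2.4(1) gives $\chi(G)\le k+O(1)$. ∎
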